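\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ri}{\mathrm i}
\newcommand{\sysI}{\mathcal I}
\newcommand{\sysE}{\mathcal E}
\newcommand{\sysH}{\mathcal H}
\newcommand{\dD}{\mathcal D}
\newcommand{\dC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\di}{\partial}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Darboux integrable systems as quotients]
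{A Short Proof that Darboux Integrable Systems are Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decomposable exterior differential system is Darboux integrable, with
Pfaffian singular systems, exactly when it is locally a quotient of a maximally
Darboux integrable system by the fixed group of a suitable symmetric pair. This
was proved by Anderson, Fels and Vassiliou for hyperbolic systems and by Fels
and Ivey for real analytic elliptic systems. We give one short proof for both
cases. It uses two commuting Lie algebras of vector fields and linear ordinary
differential equations in place of coframe adaptations, and it shows that the
analyticity hypothesis can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equations that can be integrated by the method of Darboux often have general
solutions in closed form. The standard example is Liouville's equation
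$u_{xy}=2e^u$, solved by $e^u=f'(x)g'(y)/(f(x)+g(y))^2$. Its elliptic versions
$u_{xx}+u_{yy}=2e^u$ and $u_{xx}+u_{yy}=-2e^u$ are solved by
\[
e^u=\frac{|f'|^2}{(\operatorname{Im}f)^2}
\qquad\text{and}\qquad
e^u=\frac{4|f'|^2}{(1+|f|^2)^2}
\]
respectively, with $f$ holomorphic. Each formula is a differential invariant of
a group. In the first, $SL(2,\R)$ acts on two functions at once. In the other
two, a real form of $SL(2,\C)$ acts on one holomorphic function.

The role of Lie groups in Darboux's method was discovered by Vessiot
\cite{Vessiot}. Anderson, Fels and Vassiliou \cite{AFV} explained it for
hyperbolic exterior differential systems (EDS) by showing that Darboux
integrable systems are group quotients. Fels and Ivey \cite{FI} proved the
elliptic counterpart, and stated the two results as a single theorem. In this
paper we give a direct proof of that theorem.

\subsection*{Comparison and Summary of Results}

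We first describe the systems whose quotients are to be taken. Decomposability
and Darboux integrability are recalled in \S\ref{prelim}.

\begin{defn}\label{data}
\emph{Quotient data} $(N,\sysE,K,G)$ are of one of two types.
\begin{enumerate}[label=(\alph*)]
\item \emph{Hyperbolic.} $N=N_+\times N_-$, and $\sysE$ is the sum of Pfaffian
systems $\sysE_\pm$ on $N_\pm$ with $\sysE_\pm^{(\infty)}=0$. A Lie group $G$
acts freely on each $N_\pm$ as a transverse symmetry group of $\sysE_\pm$. We
put $K=G\times G$ and identify $G$ with the diagonal.
\item \emph{Elliptic.} $N$ is a complex manifold, and $\sysE$ is generated by
the real and imaginary parts of a holomorphic Pfaffian system $\sysH$ with
$\sysH^{(\infty)}=0$. A complex Lie group $K$ acts freely and holomorphically
on $N$ as a transverse symmetry group of $\sysH$, and $G\subset K$ is a real
form.
\end{enumerate}
In both cases we require that $N/G$ be a manifold and that the orbit map
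$\pi:N\to N/G$ be a submersion.
\end{defn}

\begin{thm}\label{main}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For any quotient data, $\sysE$ is a maximally Darboux integrable Pfaffian
system, and $\sysE/G$ is a Darboux integrable decomposable system of the same
type whose singular systems are Pfaffian.
\item Let $\sysI$ be a smooth Darboux integrable decomposable system on $M$,
hyperbolic or elliptic, whose singular systems are Pfaffian. For each $p\in M$
there are quotient data of the same type, and a diffeomorphism $\Phi$ from a
neighborhood of $p$ onto an open subset of $N/G$, such that
$\sysI=\Phi^*(\sysE/G)$ on that neighborhood. Moreover $G$ is the fixed group
of an involutive automorphism of $K$, which exchanges the factors in the
hyperbolic case and is antiholomorphic in the elliptic case. If $\sysI$ and its
splitting are real analytic, so are $\sysE$ and $\Phi$.
\end{enumerate}
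\end{thm}

This is Theorem 1.1 of \cite{FI}, in the precise form given by Propositions 1.2
and 1.3 there. As in \cite{AFV} and \cite{FI}, part (2) is local. In \cite{FI}
elliptic systems are assumed to be real analytic. Here that is a conclusion:
since elliptic quotient data are analytic, a smooth elliptic system as in (2)
is analytic in suitable local coordinates. We also recover the second main
result of \cite{FI}, that the Lie algebra of $G$, the \emph{Vessiot algebra},
is an invariant of $\sysI$ (Proposition \ref{vessiot}). For a recent
application of the theorem see \cite{FICMC}.

The proof of (2) in \cite{FI} adapts a coframe several times. It then uses
analytic continuation to make the structure functions real constants, and
obtains Maurer--Cartan forms from \cite[\S4.4]{AFV}, where the argument divides
into cases according to the type of the Lie algebra. Finally it computes the
structure equations of the extension. The proof of (1) rests on the reduction
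theory of \cite{AF05,AFB}.

We use none of this. The system $\sysI$ is determined by its two characteristic
distributions (Lemma \ref{ideal}), so only these need to be matched. They have
frames that commute with each other. Each frame generates a Lie algebra that is
a free module over the Darboux invariants, and linear ODE give this module a
basis with constant brackets (Lemma \ref{basis}). The two bases define a
transitive action of a finite-dimensional Lie algebra on $M$, and its isotropy
algebra is the Lie algebra of $G$. The only outside results needed are the
Frobenius theorem and its complex version, existence and uniqueness for linear
ODE, and Lie's fundamental theorems.

Several of the ingredients are known. Commuting frames appear in \cite{AFV,FI}.
The closest earlier approach by vector fields is that of Eendebak
\cite{Een}, who builds on Vassiliou \cite{Vas}. For hyperbolic systems with the
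minimal number of invariants, he constructs the Vessiot algebra geometrically
and shows that the tangential symmetries form a module over the invariants. Our
modules enlarge his by including the non-tangential directions, and this makes
them transitive Lie algebroids. Lemma \ref{basis} is the well-known local
triviality of such algebroids (see \cite{Mac} and \cite[Theorem 1.1]{Fer}); we
include the standard short proof. The description of $G$ as an isotropy group,
and of $N$ as a product with $K$, comes from \cite{FI}. Our contribution is to
show that these elementary facts already give the whole theorem.

\subsection*{Layout of the Paper}

In \S\ref{prelim} we give the definitions and reduce the problem to one about
distributions. Part (1) of Theorem \ref{main} is proved in \S\ref{reduction}.
Part (2) is proved in \S\ref{converse}, which ends with the Vessiot algebra and
an example.

\subsection*{EDS Conventions}

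All objects are $C^\infty$, and statements about generators of ideals and
modules are understood locally. An EDS $\sysI$ is a differential ideal
containing no nonzero functions, whose 1-forms are the sections of a sub-bundle
$I_1$. The \emph{Pfaffian system} of a sub-bundle of $T^*M$ is the ideal
generated by its sections and their exterior derivatives. Annihilators are
written with $\perp$, and $\Gamma$ denotes local sections.

For a distribution $\dD$, we let $\dD^{(\infty)}$ be the pointwise span of its
sections and their iterated brackets. Any one frame of $\dD$ gives the same
span. The condition $\sysE^{(\infty)}=0$ means that $\dD^{(\infty)}$ is the
whole tangent bundle for $\dD=E_1^\perp$, and likewise for holomorphic systems
and the holomorphic tangent bundle. A symmetry group of $\sysE$ is
\emph{transverse} if no nonzero vector tangent to an orbit lies in $E_1^\perp$.
The quotient system is $\sysE/G=\{\alpha\mid\pi^*\alpha\in\sysE\}$. Repeated
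indices are summed.

\section{Preliminaries}\label{prelim}

We put $\F=\R$ in the hyperbolic case and $\F=\C$ in the elliptic case.
Functions, vectors and forms are $\F$-valued unless they are called real.

\subsection{Decomposable Systems}

A \emph{splitting} of a real distribution $\dD$ is a decomposition
$\dD\otimes\F=\dD_+\oplus\dD_-$ into sub-bundles, with
$\dD_-=\overline{\dD_+}$ in the elliptic case. (An elliptic splitting is the
same thing as a complex structure on the bundle $\dD$.)

\begin{defn}
An EDS $\sysI$, together with a splitting of $\dD=I_1^\perp$, is
\emph{decomposable} if $\sysI\otimes\F$ is generated algebraically by $I_1$ and
by sections of $\Lambda^2\dD_+^\perp$ and of $\Lambda^2\dD_-^\perp$. Its two
\emph{singular systems} are the ideals generated by the 2-forms of $\sysI$
together with $\dD_+^\perp$ and $\dD_-^\perp$ respectively. They are
\emph{Pfaffian} if they equal the Pfaffian systems of these two bundles.
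\end{defn}

Every 2-form of a decomposable system vanishes on $\dD_+\times\dD_-$. Applying
this to $d\theta$ for $\theta\in\Gamma(I_1)$ gives
\begin{equation}\label{mixed}
[\Gamma(\dD_+),\Gamma(\dD_-)]\subset\Gamma(\dD\otimes\F).
\end{equation}

Given any splitting, we regard a form on $\dD_\pm$ as a form on $\dD\otimes\F$
that is annihilated by $\dD_\mp$. Let
\[
R(\dD_\pm)=\{\,d\theta|_{\dD_\pm}\mid\theta\in\Gamma(\dD_\pm^\perp)\,\}.
\]
These are modules, because $d\theta|_{\dD_\pm}$ is linear over functions in
$\theta$. Let $\sysI(\dD_+,\dD_-)$ be the set of forms on $M$ whose restriction
to $\dD\otimes\F$ lies in the ideal generated by $R(\dD_+)$ and $R(\dD_-)$.

\begin{lemma}\label{ideal}
An EDS $\sysI$ with a splitting of $I_1^\perp$ is decomposable with Pfaffian
singular systems if and only if $\sysI\otimes\F=\sysI(\dD_+,\dD_-)$.
\end{lemma}

\begin{proof}
An ideal that contains the annihilator of a distribution is determined by its
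restriction to that distribution. Thus $\sysI$ is decomposable exactly when its
restriction to $\dD\otimes\F$ is generated by two modules
$S_\pm\subset\Gamma(\Lambda^2\dD_\pm^*)$. In that case the singular system
containing $\dD_\pm^\perp$ restricts on $\dD_\pm$ to the ideal generated by
$S_\pm$. The Pfaffian system of $\dD_\pm^\perp$ restricts to the ideal
generated by $R(\dD_\pm)$. The two agree if and only if $S_\pm=R(\dD_\pm)$.
\end{proof}

\subsection{Darboux Integrability}

\begin{defn}\label{DI}
A decomposable system is \emph{Darboux integrable} if the distributions
$\dC_\pm=\dD_\pm^{(\infty)}$ have constant rank and satisfy
\begin{equation}\label{DIeq}
\dC_+\cap\dD_-=0,\qquad \dC_-\cap\dD_+=0,\qquad \dC_++\dC_-=TM\otimes\F.
\end{equation}
It is \emph{maximally} Darboux integrable if in addition $\dC_+\cap\dC_-=0$.
\end{defn}

\begin{remark}
The conditions \eqref{DIeq} are dual to those defining a Darboux pair in
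\cite{AFV}. In \cite{FI} the third is replaced by $\dD^{(\infty)}=TM$. This
clearly follows from \eqref{DIeq}, and the converse is seen as follows. By
\eqref{mixed}, bracketing with $\Gamma(\dD_-)$ preserves
$\Gamma(\dD_+)+\Gamma(\dC_-)$. By the Jacobi identity the same is true for
iterated brackets of sections of $\dD_-$, and these span $\dC_-$. Hence
$[\Gamma(\dD_+),\Gamma(\dC_-)]\subset\Gamma(\dD_+)+\Gamma(\dC_-)$. So
bracketing with $\Gamma(\dD_+)$ preserves $\Gamma(\dC_+)+\Gamma(\dC_-)$, and by
symmetry so does bracketing with $\Gamma(\dD_-)$. Therefore
$\dD^{(\infty)}\otimes\F\subset\dC_++\dC_-$.

The definitions in \cite{AFV,FI} also exclude the degenerate case where $\dD_+$
or $\dD_-$ is integrable. In Theorem \ref{main} this corresponds to $\sysE_+$,
$\sysE_-$ or $\sysH$ being zero. We have no need to exclude it.
\end{remark}

\subsection{Maximal Darboux Integrability}\label{maximal}

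Let $(N,\sysE)$ be as in Definition \ref{data}. Write
$TN\otimes\F=T_+\oplus T_-$, where $T_\pm=TN_\pm$ in the hyperbolic case, and
$T_+=T_{1,0}N$, $T_-=T_{0,1}N$ in the elliptic case. Both $T_\pm$ are closed
under brackets. The distribution $\Delta=E_1^\perp$ has the splitting
$\Delta_\pm=(\Delta\otimes\F)\cap T_\pm$, and by hypothesis
$\Delta_\pm^{(\infty)}=T_\pm$.

\begin{lemma}\label{maxlemma}
We have $\sysE\otimes\F=\sysI(\Delta_+,\Delta_-)$, and $\sysE$ is maximally
Darboux integrable.
\end{lemma}

\begin{proof}
The bundle $\Delta_+^\perp$ is spanned by $T_+^\perp$ and by generating 1-forms
$\theta$ of $\sysE_+$, or holomorphic generating 1-forms $\theta$ of $\sysH$.
Sections of $T_+^\perp$ contribute nothing to $R(\Delta_+)$, since $T_+$ is
closed under brackets. Each $d\theta$ is annihilated by $T_-$. So the
restrictions of the $d\theta$ to $\Delta\otimes\F$ generate $R(\Delta_+)$, and
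likewise on the minus side. This proves the first claim. The second follows
from Lemma \ref{ideal} and $\Delta_\pm^{(\infty)}=T_\pm$.
\end{proof}

\section{Symmetry Reduction of Maximally Darboux Integrable Systems}
\label{reduction}

\subsection{Group Action Conventions}\label{actions}

Fix quotient data, with groups acting on the right, and let $\fg$ be the Lie
algebra of $G$. The action preserves $T_\pm$ and $\Delta_\pm$. For
$\xi\in\fg\otimes\F$, write the corresponding infinitesimal generator on $N$ as
$\xi_++\xi_-$, with $\xi_\pm\in\Gamma(T_\pm)$. These generators span the kernel
of $\pi_*$ on $TN\otimes\F$.

In the hyperbolic case $\xi_\pm$ are the generators on $N_\pm$. In the elliptic
case $\fg\otimes\C$ is the Lie algebra of $K$, the field $\xi_+$ is the
holomorphic generator belonging to $\xi$, and $\xi_-$ is the conjugate of the
one belonging to $\overline\xi$. Since $K$ acts freely and transversely, for
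$\xi\neq0$ the field $\xi_+$ is nowhere in $\Delta_+$ and $\xi_-$ is nowhere in
$\Delta_-$. Therefore
\begin{equation}\label{inj}
\pi_*\text{ is injective on }T_+\oplus\Delta_-\text{ and on }\Delta_+\oplus T_-.
\end{equation}

\subsection{The Quotient Theorem}

Together with Lemmas \ref{ideal} and \ref{maxlemma}, the following result
proves part (1) of Theorem \ref{main}.

\begin{thm}\label{quotient}
The bundles $\dD_\pm=\pi_*\Delta_\pm$ give a splitting of $\dD=\pi_*\Delta$
that satisfies \eqref{DIeq} with $\dC_\pm=\pi_*T_\pm$, and
$(\sysE/G)\otimes\F=\sysI(\dD_+,\dD_-)$.
\end{thm}

\begin{proof}
By $G$-invariance and \eqref{inj}, $\pi_*\Delta_\pm$ and $\pi_*T_\pm$ are
well-defined bundles of constant rank, with
$\pi_*T_\pm\cap\dD_\mp=0$. Also $\pi_*T_++\pi_*T_-$ is the whole tangent
bundle. Each section of $\pi_*T_+$ has a unique lift to a section of $T_+$.
Lifting respects brackets, because $T_+$ is closed under brackets and lifts are
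unique. A frame of $\dD_+$ lifts to a frame of $\Delta_+$, whose iterated
brackets span $T_+$. Hence $\dD_+^{(\infty)}=\pi_*T_+$, and similarly for
$\dD_-$. This proves \eqref{DIeq}.

By \eqref{inj}, a vector of $T_+$ that projects into $\dD_+$ lies in
$\Delta_+$. So $\Delta_+^\perp$ is spanned by $T_+^\perp$ and
$\pi^*\dD_+^\perp$. As sections of $T_+^\perp$ contribute nothing to
$R(\Delta_+)$, this module is generated by $\pi^*R(\dD_+)$. The same holds on
the minus side. By Lemma \ref{maxlemma}, a form $\alpha$ on $N/G$ thus
satisfies $\pi^*\alpha\in\sysE\otimes\F$ if and only if, locally,
\[
(\pi^*\alpha)|_\Delta=\beta_i\wedge\pi^*\rho^i
\]
for some forms $\beta_i$ on $\Delta$ and some
$\rho^i\in R(\dD_+)\cup R(\dD_-)$. This holds when
$\alpha\in\sysI(\dD_+,\dD_-)$. Conversely, suppose that it holds. Evaluate
along a local section of $\pi$, and transfer the $\beta_i$ to $\dD$ by the
pointwise isomorphism $\pi_*:\Delta\to\dD$. The result is an expression showing
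that $\alpha\in\sysI(\dD_+,\dD_-)$.
\end{proof}

\begin{remark}\label{ranks}
It is customary to assume that an EDS has constant rank in each degree, and
that derived flags have constant rank. The proof shows that $\pi_*$ identifies
the restriction of $\sysE$ to $\Delta$ with that of $\sysE/G$ to $\dD$, and the
derived flag of $\Delta_\pm$ with that of $\dD_\pm$. So these have constant
rank upstairs exactly when they do downstairs.
\end{remark}

\section{The Converse of the Quotient Theorem and the Vessiot Algebra}
\label{converse}

\begin{thm}\label{conv}
Let $\sysI$ be a Darboux integrable decomposable system on $M$, and let
$p\in M$. There are quotient data of the same type, with $(K,G)$ as in Theorem
\ref{main}(2), and a diffeomorphism $\Phi$ from a neighborhood of $p$ onto an
open subset of $N/G$, such that $\Phi_*\dD_\pm=\pi_*\Delta_\pm$. If $\dD_\pm$
are real analytic, so are $\sysE$ and $\Phi$.
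\end{thm}

This implies part (2) of Theorem \ref{main}. Indeed, if the singular systems
are Pfaffian, then Lemma \ref{ideal} and Theorem \ref{quotient} give
\[
\sysI\otimes\F=\sysI(\dD_+,\dD_-)
=\Phi^*\sysI(\pi_*\Delta_+,\pi_*\Delta_-)=\Phi^*(\sysE/G)\otimes\F .
\]

In the proof we work with germs at $p$. Each construction is made on the plus
side and on the minus side. \emph{In the elliptic case, every choice on the
minus side is taken to be the conjugate of the choice on the plus side.}

\subsection{Commuting Frames}

We use the following classical theorem. The smooth complex case is due to
Nirenberg \cite{Nir}; see also \cite[\S I.12]{BCH}.

\begin{thm}[Frobenius, Nirenberg]\label{frob}
Let $\dC\subset TM\otimes\F$ be a smooth sub-bundle closed under brackets. If
$\F=\C$, assume that $\dC+\overline{\dC}=TM\otimes\C$. Then $\dC^\perp$ is
locally spanned by differentials of functions. These can be taken real analytic
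if $\dC$ is.
\end{thm}

By \eqref{DIeq} this applies to $\dC_\pm$. Choose functions $x=(x^1,\dots,x^q)$
and $y=(y^1,\dots,y^{q'})$, vanishing at $p$, whose differentials are bases of
$\dC_-^\perp$ and $\dC_+^\perp$ respectively. In the elliptic case
$y=\overline x$. Since $\dC_++\dC_-=TM\otimes\F$, the $dx^a$ and $dy^b$ are
together independent, and the $dx^a$ remain independent on $\dC_+$.

Let $\cO_\pm$ be the ring of germs of functions annihilated by $\dD_\mp$, or
equivalently by $\dC_\mp$. These are the Darboux invariants. Extending $(x,y)$,
or $(\operatorname{Re}x,\operatorname{Im}x)$, to a coordinate system, we see
that $\cO_+$ consists of the smooth functions of $x$ in the hyperbolic case,
and of the holomorphic functions of $x$ in the elliptic case. Likewise $\cO_-$
consists of functions of $y$.

Since $\dD_+\cap\dC_-=0$, we may renumber so that $dx^1,\dots,dx^d$ restrict to
a coframe on $\dD_+$. Let $X_1,\dots,X_d$ be the dual frame of $\dD_+$.
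Similarly let $Y_1,\dots,Y_{d'}$ be the frame of $\dD_-$ dual to
$dy^1,\dots,dy^{d'}$. The fields $X_\alpha$ and $Y_\beta$ send each of
$x^1,\dots,x^d,y^1,\dots,y^{d'}$ to a constant, so $[X_\alpha,Y_\beta]$
annihilates these functions. But their differentials form a coframe on
$\dD\otimes\F$, and $[X_\alpha,Y_\beta]$ lies in $\dD\otimes\F$ by
\eqref{mixed}. Hence
\begin{equation}\label{commute}
[X_\alpha,Y_\beta]=0 .
\end{equation}

Let $\cA_+$ be the Lie algebra of germs of sections of $\dC_+$ that commute
with all the $Y_\beta$. Let $\cA_-$ be the Lie algebra of germs of sections of
$\dC_-$ that commute with all the $X_\alpha$. By \eqref{commute},
$X_\alpha\in\cA_+$ and $Y_\beta\in\cA_-$.

\begin{lemma}\label{module}
$\cA_+$ is a free $\cO_+$-module. It has a basis that is a frame for $\dC_+$
and is chosen from the $X_\alpha$ and their iterated brackets. Elements of
$\cA_+$ map $\cO_+$ into itself. The same holds on the minus side, and
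$[\cA_+,\cA_-]=0$.
\end{lemma}

\begin{proof}
Choose a frame $e_j$ of $\dC_+$ from the $X_\alpha$ and their iterated
brackets, and a frame $e'_k$ of $\dC_-$ in the same way from the $Y_\beta$. By
\eqref{commute} and the Jacobi identity, $[e_j,Y_\beta]=0$ and $[e_j,e'_k]=0$.
Thus $[Y_\beta,f^je_j]=(Y_\beta f^j)e_j$, and so $f^je_j\in\cA_+$ exactly when
all $f^j\in\cO_+$. If $W\in\cA_+$ and $f\in\cO_+$, then
$Y_\beta(Wf)=W(Y_\beta f)=0$, so $Wf\in\cO_+$. Finally, for $f\in\cO_+$ and
$g\in\cO_-$ we have $e_jg=0$ and $e'_kf=0$, whence $[fe_j,ge'_k]=0$.
\end{proof}

\begin{lemma}\label{basis}
$\cA_+$ has an $\cO_+$-basis $U_1,\dots,U_q,Z_1,\dots,Z_n$ such that
\[
U_ax^b=\delta_a^b,\quad Z_ix^b=0,\quad [U_a,U_b]=[U_a,Z_i]=0,\quad
[Z_i,Z_j]=c_{ij}^kZ_k ,
\]
where the $c_{ij}^k$ are constants. The same holds for $\cA_-$, with $y$ in
place of $x$.
\end{lemma}

\begin{proof}
For any basis $e_j$, the matrix $(e_jx^b)$ has entries in $\cO_+$ and has rank
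$q$ at $p$. After a change of basis we may therefore assume that
\begin{equation}\label{anchor}
e_jx^b=\delta_j^b\qquad(1\le j\le q+n,\ 1\le b\le q).
\end{equation}
Then $e_a$ acts on $\cO_+$ as $\di/\di x^a$ for $a\le q$.

Let $1\le s\le q$, and suppose inductively that $e_1,\dots,e_{s-1}$ commute
with the whole basis. Write $[e_s,e_j]=h_j^ke_k$ with $h_j^k\in\cO_+$.
Bracketing this with $e_a$ for $a<s$ shows that $h$ does not depend on
$x^1,\dots,x^{s-1}$. Let $m$ be the matrix over $\cO_+$ that solves the linear
ODE
\begin{equation}\label{ode}
\frac{\di m_j^k}{\di x^s}+m_j^\ell h_\ell^k=0,\qquad
m_j^k\big|_{x^s=0}=\delta_j^k .
\end{equation}
It is invertible and does not depend on $x^1,\dots,x^{s-1}$. So the fields
$\tilde e_j=m_j^ke_k$ form a basis, and they commute with $e_1,\dots,e_s$.

For $j\le s$ we have $h_j^k=0$. By uniqueness the $j$th row of $m$ is constant,
so $\tilde e_j=e_j$. For $b\le q$ we have $h_j^b=[e_s,e_j]x^b=0$. Then
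\eqref{ode} gives $m_j^b=\delta_j^b$, so the new basis still satisfies
\eqref{anchor}. This completes the inductive step.

After $q$ steps put $U_a=e_a$ and $Z_i=e_{q+i}$. The bracket $[Z_i,Z_j]$
annihilates $x$, so it equals $c_{ij}^kZ_k$ with $c_{ij}^k\in\cO_+$. Bracketing
with $U_a$ shows that the $c_{ij}^k$ are constant.
\end{proof}

\subsection{Constructing the Symmetric Pair}\label{pair}

Let $\fa_\pm$ be the span over $\F$ of the basis of $\cA_\pm$ given by Lemma
\ref{basis}, and let $\fk_\pm\subset\fa_\pm$ be the span of its $Z$'s. These
are finite-dimensional Lie algebras, and $[\fa_+,\fa_-]=0$. Evaluation at $p$
maps $\fa_\pm$ isomorphically onto $(\dC_\pm)_p$, and maps both $\fk_+$ and
$\fk_-$ isomorphically onto $(\dC_+\cap\dC_-)_p$. So there is a linear
isomorphism $\tau:\fk_+\to\fk_-$ defined by
\[
(Z+\tau Z)_p=0 .
\]
The bracket of two vector fields that vanish at $p$ also vanishes at $p$, and
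\[
[Z+\tau Z,\,Z'+\tau Z']=[Z,Z']+[\tau Z,\tau Z'].
\]
Hence $\tau$ is an isomorphism of Lie algebras.

In the hyperbolic case, let $G$ be the simply connected Lie group whose algebra
of right-invariant vector fields is $\fk_+$, and let $K=G\times G$.

In the elliptic case, $\sigma(Z)=\overline{\tau Z}$ is an antilinear
automorphism of $\fk_+$. It satisfies $\sigma(Z)_p=-\overline{Z_p}$, so it is
an involution. Let $K$ be the simply connected complex Lie group whose algebra
of right-invariant holomorphic vector fields is $\fk_+$. Then $\sigma$
integrates to an antiholomorphic involution of $K$. Let $G$ be its fixed group,
which is a real form of $K$.

In either case we write $Z^R$ for the right-invariant vector field
corresponding to $Z\in\fk_+$.

\subsection{Proof of the Converse to the Quotient Theorem}

We need one more classical fact, due to Lie.

\begin{lemma}\label{lie}
Let $\rho_1,\rho_2$ be homomorphisms from a finite-dimensional real Lie algebra
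$\fa$ to the real vector fields on $M_1,M_2$. Suppose that the evaluation maps
$\fa\to T_{p_i}M_i$ are onto and have the same kernel. Then there is a local
diffeomorphism $\Phi$ with $\Phi(p_1)=p_2$ and $\Phi_*\rho_1=\rho_2$.
\end{lemma}

\begin{proof}
By Lie's second theorem (see \cite{Palais}), the fields $(\rho_1,\rho_2)$
generate a local group action on $M_1\times M_2$. By hypothesis, the tangent
space at $(p_1,p_2)$ to the local orbit is the graph of an isomorphism
$T_{p_1}M_1\to T_{p_2}M_2$. So near that point the orbit is the graph of a
diffeomorphism $\Phi$. The fields are tangent to the orbit, which says that
$\Phi_*\rho_1=\rho_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
{\bf Step 1: the quotient data.}
Let $B_+$ and $B_-$ be small balls about $0$ in $x$-space and $y$-space. In the
hyperbolic case put $N_\pm=B_\pm\times G$, and in the elliptic case put
$N=B_+\times K$. In both cases $N$ is the product of a base with $K$, and $K$
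acts freely by right multiplication. The quotient $N/G$ is the product of the
base with $K/G$. Let $o\in N$ be the point over the origin whose group
component is the identity.

Define an $\cO_+$-linear map $\lambda_+$ from $\cA_+$ to sections of $T_+$ by
\[
\lambda_+(U_a)=\frac{\di}{\di x^a},\qquad \lambda_+(Z)=Z^R\quad(Z\in\fk_+).
\]
In the hyperbolic case define $\lambda_-$ in the same way on $N_-$, using $y$
in place of $x$ and putting $\lambda_-(\tau Z)=Z^R$. In the elliptic case let
$\lambda_-$ be the conjugate of $\lambda_+$. By Lemma \ref{basis},
$\lambda_\pm$ preserves the brackets of the basis and its action on $\cO_\pm$,
so it is a homomorphism of Lie algebras. It takes bases of $\cA_\pm$ to frames
of $T_\pm$, and its values are $K$-invariant. (Only finitely many germs will be
used, and we shrink $B_\pm$ accordingly.)

Let $\Delta_+$ be spanned by the $\lambda_+(X_\alpha)$, and $\Delta_-$ by the
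$\lambda_-(Y_\beta)$. These distributions are $K$-invariant, and in the
elliptic case $\Delta_+$ is holomorphic. We have
$\lambda_+(X_\alpha)x^\gamma=\delta_\alpha^\gamma$ for $\gamma\le d$, and
similarly on the minus side, while $x$ and $y$ are constant on $K$-orbits. So
$\Delta_\pm$ have constant rank and the action is transverse. By Lemma
\ref{module}, the $X_\alpha$ and their iterated brackets include a basis of
$\cA_+$. Hence $\Delta_+^{(\infty)}=T_+$, and likewise
$\Delta_-^{(\infty)}=T_-$. The Pfaffian system $\sysE$ annihilating
$\Delta_+\oplus\Delta_-$ therefore gives quotient data $(N,\sysE,K,G)$.

\smallskip\noindent
{\bf Step 2: the diffeomorphism.}
Define a real Lie algebra by $\fa=\fa_+\oplus\fa_-$ in the hyperbolic case, and
by $\fa=\{(W,\overline W)\}\subset\fa_+\oplus\fa_-$ in the elliptic case. It
acts by real vector fields on $M$ and on $N/G$:
\[
\rho_1(W,W')=W+W',\qquad \rho_2(W,W')=\pi_*(\lambda_+W+\lambda_-W').
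\]
The action $\rho_1$ is transitive at $p$ because $\dC_++\dC_-=TM\otimes\F$. The
action $\rho_2$ is transitive because the fields $\lambda_+W+\lambda_-W'$ span
$TN$.

We compare the isotropy algebras at $p$ and $\pi(o)$. The functions $x,y$ on
$N$ descend to $N/G$. Applying a vanishing vector to $x$ and $y$ shows that
both isotropy algebras lie in $\fk_+\oplus\fk_-$. For $(W,W')\in\fa$ in this
subspace, $\rho_1(W,W')$ vanishes at $p$ exactly when $W'=\tau W$. The field
$\rho_2(W,W')$ vanishes at $\pi(o)$ exactly when $\lambda_+W+\lambda_-W'$ is
tangent at $o$ to the orbit of $G$. In the hyperbolic case $G$ is the diagonal,
so this means $W'=\tau W$. In the elliptic case it means $\sigma(W)=W$, that
is, $\tau W=\overline W=W'$. Thus the isotropy algebras agree, and Lemma
\ref{lie} gives $\Phi$ with $\Phi(p)=\pi(o)$ and $\Phi_*\rho_1=\rho_2$.

Since $\fa$ spans $\fa_+\oplus\fa_-$ over $\F$, we get
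\begin{equation}\label{match}
\Phi_*W=\pi_*\lambda_\pm W
\end{equation}
for all $W\in\fa_\pm$. The functions $x,y$ on $M$ and on $N/G$ vanish at the
base points, and have the same constant derivatives along these fields. So they
correspond under $\Phi$. Hence \eqref{match} holds for all $W\in\cA_\pm$.
Taking $W=X_\alpha$ and $W=Y_\beta$ gives $\Phi_*\dD_\pm=\pi_*\Delta_\pm$.

If $\dD_\pm$ are real analytic, then so are $x$, $y$, the frames, the solutions
of \eqref{ode} and the orbit in Lemma \ref{lie}. Hence so are $\sysE$ and
$\Phi$.
\end{proof}

In the situation of Theorem \ref{main}(2), any of the constant rank conditions
of Remark \ref{ranks} that hold for $\sysI$ also hold for $\sysE$ near $o$. By
$K$-invariance they hold on all of $N$ once $B_\pm$ are small.

\subsection{The Vessiot Algebra}

By a \emph{representation} of $\sysI$ we mean a diffeomorphism from a nonempty
open subset of $M$ onto an open subset of $N/G$, for some quotient data, that
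takes $\dD_\pm$ to $\pi_*\Delta_\pm$ or to $\pi_*\Delta_\mp$.

\begin{prop}\label{vessiot}
Let $\sysI$ be a Darboux integrable decomposable system on a connected
manifold. Up to isomorphism, the real Lie algebra $\fg$ of $G$ is the same for
all representations of $\sysI$.
\end{prop}

\begin{proof}
We first attach a Lie algebra to each point $p$. Let $X'_\alpha$ and $Y'_\beta$
be any frames of $\dD_+$ and $\dD_-$ that commute with each other. As in Lemma
\ref{module}, the $Y'_\beta$ map $\cO_-$ into itself. So
$Y'_\beta=(Y'_\beta y^\gamma)Y_\gamma$ is an invertible change of frame over
$\cO_-$. Since $\dC_+$ annihilates $\cO_-$, the $Y'_\beta$ define the same
algebra $\cA_+$ as the $Y_\beta$. Thus $\cA_+$ is independent of choices.

The elements of $\cA_+$ that lie in $\dC_-$ are the $\cO_+$-combinations of the
$Z_i$, and their bracket is $\cO_+$-bilinear. It therefore induces a Lie
bracket on $(\dC_+\cap\dC_-)_p$. Let $\fg_p$ be this algebra in the hyperbolic
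case, and the set of its imaginary vectors in the elliptic case (compare
\cite[Theorem 4.1]{FI}). It suffices to show that $\fg_p\cong\fg$ for every $p$
in the domain of a representation. For then, by Theorem \ref{conv}, the
isomorphism class of $\fg_p$ is locally constant.

We may assume that the representation takes $\dD_\pm$ to $\pi_*\Delta_\pm$.
Otherwise exchange $N_+$ with $N_-$, or reverse the complex structures of $N$
and $K$; this does not change $G$. Let $p=\pi(o)$. Because the action is free,
near $o$ we can identify $N_+$ with $B\times G$, or $N$ holomorphically with
$B\times K$, so that the local action is right multiplication and $o=(0,e)$.
Consider the vector fields on this product that are invariant under the local
action, and are holomorphic in the elliptic case. They include a frame of
$\Delta_+$, they descend to sections of $\dC_+$ near $p$, and they commute with
their counterparts on the minus side. So they descend to elements of $\cA_+$.

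Among them are the right-invariant fields $\xi^R$ for $\xi\in\fg\otimes\F$. In
the notation of \S\ref{actions}, $\xi^R=\xi_+$ at $o$, and at every point
$\xi^R$ equals some $\eta_+$. Since $\pi_*\eta_+=-\pi_*\eta_-$, the field
$\pi_*\xi^R$ lies in $\dC_+\cap\dC_-$. As $[\xi^R,\eta^R]=-[\xi,\eta]^R$, the
map $\xi\mapsto-\pi_*(\xi_+)_o$ is a homomorphism from $\fg\otimes\F$ to
$(\dC_+\cap\dC_-)_p$. It is injective by \eqref{inj}, and it is onto because
$\rank(\dC_+\cap\dC_-)=\dim N-\dim M=\dim G$. In the elliptic case
$\xi_-=\overline{\xi_+}$ for $\xi\in\fg$, so $\fg$ is mapped onto the imaginary
vectors. In both cases $\fg\cong\fg_p$.
\end{proof}

\subsection{An Example}

\begin{example}
Write the elliptic Liouville equations as
$u_{z\bar z}=\frac{\epsilon}{2}e^u$ with $\epsilon=\pm1$. On the
7-dimensional equation manifold use $u$ and the complex coordinates $z$,
$w=u_z$ and $\zeta=u_{zz}-\frac12u_z^2$. The invariants are $x=(z,\zeta)$, and
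$\dD_+$ has the frame
\[
X_1=\di_z+\zeta Z_1+Z_3,\qquad X_2=\di_\zeta,
\]
where
\[
Z_1=\di_w,\qquad Z_2=\di_u+w\di_w,\qquad
Z_3=w\di_u+\tfrac12w^2\di_w+\tfrac\epsilon2e^u\di_{\bar w}.
\]
Here $[X_2,X_1]=Z_1$, $[Z_1,X_1]=Z_2$ and $[Z_2,X_1]=Z_3-\zeta Z_1$. The fields
$\di_z,\di_\zeta,Z_1,Z_2,Z_3$ form a basis as in Lemma \ref{basis}, with
\[
[Z_1,Z_2]=Z_1,\qquad [Z_1,Z_3]=Z_2,\qquad [Z_2,Z_3]=Z_3 .
\]
Thus $K=SL(2,\C)$. At the origin, the rule $\sigma(Z)_p=-\overline{Z_p}$ gives
\[
\sigma(Z_1)=-2\epsilon Z_3,\qquad \sigma(Z_2)=-Z_2,\qquad
\sigma(Z_3)=-\tfrac\epsilon2Z_1 .
\]
The fixed algebra has the basis $P=\ri Z_2$, $Q=Z_1-2\epsilon Z_3$,
$S=\ri(Z_1+2\epsilon Z_3)$, with
\[
[P,Q]=-S,\qquad [S,P]=-Q,\qquad [Q,S]=4\epsilon P .
\]
So the Vessiot algebra is $\mathfrak{sl}(2,\R)$ for $\epsilon=1$ and
$\mathfrak{su}(2)$ for $\epsilon=-1$, as found in \cite{FI}.
\end{example}

\section*{Remarks on the Hypotheses and on Computation}

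The assumption that the singular systems are Pfaffian enters only through Lemma
\ref{ideal}. Without it, Theorem \ref{conv} still represents the pair
$(\dD_+,\dD_-)$ as a quotient, but $\sysI$ contains further 2-forms.

Carrying out the construction in a given example requires the Darboux
invariants, the solutions of the linear equations \eqref{ode}, and the flows in
Lemma \ref{lie}. The coframe methods of \cite{AFV,FI} do more in this respect,
since they use the structure of the Vessiot algebra to replace some
integrations by algebra. That structure is not needed to prove the theorem.

\end{document}
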